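\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Isomorphisms between piecewise expanding interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify piecewise $C^2$ expanding interval maps, equipped with an ergodic absolutely continuous invariant measure, up to measurable isomorphism. No Markov property is assumed. Every such map is a finite extension of a one-sided Markov shift whose states are weighted trees of preimages. The distribution of the tree and the cohomology class of a cocycle with values in a finite symmetric group form a complete invariant. We also show that every isomorphism is piecewise smooth if one of the maps is not linearisable, or is piecewise linear with infinitely many trees and independent critical orbits.
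\end{abstract}

\maketitle

\section{Introduction}

Entropy classifies the natural extensions of mixing piecewise expanding interval maps, since these are Bernoulli automorphisms. The maps themselves have many more invariants, the first of which is the Jacobian (\cite{PW72}), and complete sets of invariants are known only in special situations. Ashley, Marcus and Tuncel classified one-sided Markov chains with finitely many states (\cite{AMT97}). Rubshtein treated countable chains in which all states have the same list of transition probabilities (\cite{Rub04}). Hoffman and Rudolph characterised the uniform one-sided Bernoulli shifts (\cite{HR02}). Shub and Sullivan raised the isomorphism problem for analytic expanding circle maps (\cite{SS85}, see also \cite{Cow00}), and Bruin and Hawkins studied which smooth maps are one-sided Bernoulli (\cite{BH09}).

As Kalle observed in \cite{Kal14}, the methods for Markov shifts do not reach piecewise linear maps without a Markov partition. She proved that for $1<\beta<2$ the positive and negative $\beta$-transformations are isomorphic exactly when $\beta$ is a multinacci number. The invariant that separates the two maps in all other cases is the number of preimages of a point under an iterate.

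This leads to the question of how much the preimages know in general. To a point $x$ we attach the tree $\tau(x)$ of all its preimages, weighted by their conditional probabilities, and we let $\nu$ be the distribution of this tree. Our main result, Theorem~\ref{t:class}, says that for every piecewise $C^2$ expanding map only a finite extension is missing from this description. The map has a normal form built from $\nu$, an integer $m$ and a cocycle $\alpha$ with values in the symmetric group $\Sym(m)$. \emph{Two maps are isomorphic if and only if they have the same $\nu$, the same $m$ and cohomologous cocycles.} This class of maps contains all irreducible finite Markov chains of positive entropy, all $\beta$-transformations of either sign and all $C^2$ expanding circle maps. By \cite{Par66} it also contains a model of every transitive continuous piecewise monotone interval map with its measure of maximal entropy.

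Two further results make the classification concrete. If $\nu$ is purely atomic, then the cohomological equation has at most $m!$ candidate solutions (Proposition~\ref{p:finite}). Theorem~\ref{t:rigid} says that \emph{every measurable isomorphism is piecewise $C^2$} if one of the maps is not $C^1$ conjugate to a piecewise linear map, or is piecewise linear with infinitely many trees and independent critical orbits. The second case includes almost every tent map.

Section~\ref{s:trees} collects known facts and defines the normal form. Section~\ref{s:linear} deals with piecewise linear maps, where the jumps produced by different critical orbits may cancel in complicated ways. The key is Proposition~\ref{p:rational}, which shows that these cancellations are governed by a rational function. The classification is proved in Section~\ref{s:class} and the rigidity theorem in Section~\ref{s:rigid}.

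Several ideas come from earlier work. Preimage trees are the basic tool of \cite{HR02}. When $\nu$ is a point mass, the normal form and its uniqueness are in Rubshtein's theory of simple endomorphisms (\cite{Rub04}), where existence is obtained for Markov chains. Section~\ref{ss:atomic} adapts Friedman's weights (\cite{Fri90}) and the recolouring method of \cite{AGW77} and \cite{AMT97}. It also uses the principle that contraction forces atomic conditional measures (see \cite{RW01}). Lemma~\ref{l:blow} is a blow-up argument in the spirit of \cite{SS85}.

\section{The maps and their preimage trees}\label{s:trees}

A map $T:[0,1]\to[0,1]$ is \emph{piecewise expanding} if there are points $0=a_0<\dots<a_d=1$ such that each restriction $T|_{(a_{i-1},a_i)}$ extends to a $C^2$ diffeomorphism of the closed interval onto its image, and $|(T^n)'|^{-1}\le C\theta^n$ for some $\theta<1$ and all $n$. It is \emph{piecewise linear} if the branches are affine. We always equip $T$ with an ergodic absolutely continuous invariant probability measure $\mu$, with density $h$. An \emph{isomorphism} is a measure preserving bijection between sets of full measure that intertwines the maps. The letter $C$ stands for various constants. Put
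\[
\cL F(x)=\sum_{Ty=x}F(y),\qquad \cP F=\cL(F/|T'|).
\]
We use the following results.
\begin{itemize}
\item[(r1)] (Chapter 8 of \cite{BG97}, applied to an iterate.) The density $h$ has bounded variation. Its support is a finite union of intervals, on which $h$ is bounded away from $0$.
\end{itemize}
We restrict $T$ to these intervals and place them side by side. So from now on $C^{-1}\le h\le C$ on $[0,1]$.
\begin{itemize}
\item[(r2)] (\cite{HK82}) There is a $p\ge1$ such that $\frac1p\sum_{j=n}^{n+p-1}\cP^jF\to h\int F$ in the bounded variation norm, for every $F$ of bounded variation. In particular, finitely many images of any interval cover $[0,1]$ up to a finite set.
\item[(r3)] (\cite{Avr88}, \cite{Par86}) If $M_n$ are the $n\times n$ Toeplitz matrices of a continuous function $a$ on the unit circle, then
\[
\frac1n\log\det(I+M_nM_n^*)\to\frac1{2\pi}\int_0^{2\pi}\log\big(1+|a(e^{is})|^2\big)\,ds.
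\]
\item[(r4)] (\cite{Can63}) A power series $a$ with integer coefficients that converges in the unit disc and satisfies $\sup_{\rho<1}\int_0^{2\pi}\log^+|a(\rho e^{is})|\,ds<\infty$ is rational.
\item[(r5)] (\cite{Whi51}) A function of bounded variation agrees with a $C^1$ function outside a set of arbitrarily small measure.
\end{itemize}

Let $X$ be $[0,1]$ without the grand orbits of the points $a_i$, the one-sided limits $T(a_i\pm)$ and the discontinuities of $h$. Only countably many points are removed, and we regard all functions as defined on $X$. The conditional probability of $y$ given $T^ny$ is
\begin{equation}\label{q:g}
g_n(y)=\frac{h(y)}{h(T^ny)\,|(T^n)'y|}\le C\theta^n .
\end{equation}
Write $g=g_1$. The preimages of $x$ under all iterates form a rooted tree, in which we give the edge from $Ty$ to $y$ the weight $g(y)$. Let $\tau(x)$ be the isomorphism class of this weighted tree. It is determined by its finite truncations, which provide the measurable structure. The level sets $X_z=\tau^{-1}(z)$ are called \emph{fibres}. Let $\nu=\tau_*\mu$, and let $\mu_z$ be the conditional measure on $X_z$.

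The \emph{tree process} is $\gamma(x)=\big(g(T^nx),\tau(T^nx)\big)_{n\ge0}$. Let $\Gamma$ be the space of these sequences, with the law of $\gamma$ and the shift $\sigma$. Given $Tx$, the pair $(g(x),\tau(x))$ is obtained by choosing a child of the root of $\tau(Tx)$ with probability equal to its weight. Hence $\nu$ determines $\Gamma$. An isomorphism preserves conditional probabilities, so it preserves $g$, $\tau$ and $\gamma$ almost everywhere.

Let $k(\gamma(x))$ be the number of preimages of $Tx$ that have the same weight and the same tree as $x$. For $m\ge1$ and a measurable map $\alpha:\Gamma\to\Sym(m)$, consider triples $(\gamma,i,j)$ with $j=(j_n)_{n\ge0}$. Given $\gamma$, the coordinates $i\in\{1,\dots,m\}$ and $j_n\in\{1,\dots,k(\sigma^n\gamma)\}$ are independent and uniformly distributed. Define
\[
T_{\nu,\alpha}(\gamma,i,j)=(\sigma\gamma,\ \alpha(\gamma)i,\ \sigma j).
\]
This is an $m$-point extension of the Markov shift on the pairs $(\gamma,j)$. We call $(\nu,m,\alpha)$ a \emph{normal form} of $T$ if there is an isomorphism $x\mapsto(\gamma(x),i(x),j(x))$ from $T$ to $T_{\nu,\alpha}$.

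For example, let $\beta$ be the golden ratio. The positive and negative $\beta$-transformations have the same two trees, according to whether a point has one preimage or two. For both maps $k=m=1$, and $\Gamma$ is the Markov shift used in \cite{Kal14}.

\section{The piecewise linear maps}\label{s:linear}

In this section $T$ is piecewise linear. Let $P$ be the smallest set that contains all points $a_i$ and $T(a_i\pm)$, and contains $Tc$ whenever $c\in P\setminus\{a_0,\dots,a_d\}$. Let $\cA$ be the algebra of real step functions that have their finitely many jumps in $P$ and are constant on fibres. Then $\cL\cA\subset\cA$. In particular $\cA$ contains the functions $\cL^n1$, which count preimages.

To see what to expect, take $Tx=\beta x \pmod 1$. Then $\cL1_{[0,c)}$ and $1_{[0,Tc)}$ differ by a constant, so $\cA$ is spanned by the functions $1_{[0,T^n1)}$, each with a single jump. We will show that a bounded number of jumps suffices for every map.

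\subsection{Step functions of the tree}

Let $\cJ$ be the closure, in the bounded variation norm, of the step functions with jumps in $P$. It is an $\cL$-invariant Banach algebra. It contains $h$ by (r2), and hence also $1/h$ and $\log h$. Let $\cF$ be the subalgebra of functions that are constant on fibres.

\begin{lemma}\label{l:separate}
Every function in $\cF$ is a uniform limit of functions in $\cA$, and $\cA$ separates the fibres.
\end{lemma}

\begin{proof}
Write $F\in\cF$ as $F_0+F_1$, where $F_0$ is a step function with jumps in $P$ and $F_1$ has variation less than $\varepsilon$. For all $s$ outside a set of measure less than $\varepsilon$, the function $1_{\{F>s\}}$ is constant on each step of $F_0$. So it belongs to $\cA$ for a dense set of $s$, which gives the first statement.

For $F\in\cF$ and $n\ge0$, the function $\cL(g^nF)=h^{-n}\cL(h^n|T'|^{-n}F)$ lies in $\cF$. Suppose that $\cF$ does not separate $x$ from $x'$. Then the counting measures on $T^{-1}x$ and $T^{-1}x'$ agree on the algebra spanned by the functions $g^nF$. So there is a bijection between these two sets that preserves $g$ and every $F\in\cF$. Repeating this at every level gives $\tau(x)=\tau(x')$.
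\end{proof}

The infinite orbits in $P$ eventually merge into a finite number $K\ge0$ of disjoint orbits. Thus $P$ is the disjoint union of a finite set $P_0$ and distinct points $c_n^i=T^nc_0^i$, with $1\le i\le K$ and $n\ge0$. We take $P_0$ so large that it contains all $a_i$ and $T(a_i\pm)$, and that $c_n^i$ is the only preimage of $c_{n+1}^i$ in $P$. Let $\epsilon_n^i$ be the sign of $(T^n)'(c_0^i)$, and let $e_1,\dots,e_K$ be the standard basis of $\R^K$. We record the jumps of $F\in\cJ$ in the series
\[
\partial F=\sum_{n,i}\epsilon_n^i\big(F(c_n^i+)-F(c_n^i-)\big)\,t^ne_i .
\]
Let $D$ be the operator that deletes the constant term of a series and divides by $t$. Then $D\partial\cL F=\partial F$. Put $\cC=\partial\cA\subset\R[t]^K$.

\begin{prop}\label{p:rational}
After enlarging $P_0$ and renumbering the orbits, there are an integer $0\le r\le K$, a polynomial $q$ with $q(0)=1$ and no zeros in the open unit disc, and a polynomial $(K-r)\times r$ matrix $R$, such that
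\[
\cC=\big\{(q(D)u,\ R(D)u)\ :\ u\in\R[t]^r\big\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: $\cC$ is the graph of a Toeplitz operator.} Let $E_n\subset\R^K$ be the space of coefficients of $t^n$ of the elements of $\cC$ of degree at most $n$. Since $\cC\subset D\cC$, the spaces $E_n$ increase, so they equal a fixed space $E$ for $n\ge n_0$. The nested spaces $D^{n_0}\cC\subset D^{n_0+1}\cC$ both have $E$ as their space of leading coefficients in every degree, and so they are equal. Move the first $n_0$ points of each orbit into $P_0$. Up to the signs of the coordinates, this replaces $\cC$ by $D^{n_0}\cC$. We may therefore assume that $D\cC=\cC$ and that $E_n=E$ for all $n$.

Let $r=\dim E$, and number the orbits so that $E$ projects bijectively onto the first $r$ coordinates. By induction on the degree, $\cC$ projects bijectively onto $\R[t]^r$, preserving degrees. So $\cC$ is the graph of a linear map $\R[t]^r\to\R[t]^{K-r}$ that commutes with $D$. This map equals $\Theta(D)$, where $\Theta(t)=\sum\Theta_nt^n$ and $\Theta_ne_i$ is the constant term of the image of $t^ne_i$.

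\emph{Step 2: the minors.} View the elements of $\cC$ of degree less than $n$ as a subspace $V\subset\R^{Kn}$. It is the graph of the block matrix $(\Theta_{l-j})_{0\le j,l<n}$, where $\Theta_j=0$ for $j<0$. We claim that all minors of this matrix are $0$ or $\pm1$. The argument is Tutte's (\cite{Tut56}).

Let $0\ne v=\partial F\in V$. For a suitable $s$, the vector $v'=\partial1_{\{F>s\}}$ is a non-zero element of $V$. Its entries are $0$ or $\pm1$, and its support lies in that of $v$. Call a set $B$ of coordinates a basis if $V$ projects bijectively onto $\R^B$. If $v$ projects to a standard unit vector of $\R^B$, then $v'=\pm v$, so $v$ is an integer vector. Hence $V\cap\Z^{Kn}$ projects bijectively onto $\Z^B$ for every basis $B$. The transition matrices between bases therefore have determinant $\pm1$. Up to sign, every non-zero minor is such a determinant.

\emph{Step 3: rationality.} Let $a(t)=\sum a^{(j)}t^j$ be an entry of $\Theta$. By Step 2 its coefficients are $0$ or $\pm1$, and so are all minors of the triangular matrix $(a^{(l-j)})_{0\le j,l<n}$. For $0<\rho<1$ put $M_n=(\rho^{l-j}a^{(l-j)})_{0\le j,l<n}$. Passing to $M_n$ multiplies each non-zero minor by a non-negative power of $\rho$. By the Cauchy--Binet formula, $\det(I+M_nM_n^*)$ is the sum of the squares of all minors of $M_n$, so it is at most $\binom{2n}{n}\le4^n$. Now (r3) gives
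\[
\frac1{2\pi}\int_0^{2\pi}\log\big(1+|a(\rho e^{is})|^2\big)\,ds\le\log4 ,
\]
and $a$ is rational by (r4).

Let $q$ be the least common denominator of the entries of $\Theta$, with $q(0)=1$, and put $R=q\Theta$. As $\Theta$ converges in the unit disc, $q$ has no zeros there. Finally, $q(D)$ is a bijection of $\R[t]^r$, and the proposition follows.
\end{proof}

Let $\ell$ bound the degrees of $q$ and $R$. The space $\cC$ is spanned by the vectors
\begin{equation}\label{q:span}
v_{n,i}=(q(D)t^ne_i,\ R(D)t^ne_i),\qquad\text{and}\quad v_{n+\ell,i}=t^nv_{\ell,i}\quad(n\ge0,\ i\le r).
\end{equation}
So $\cA$ is spanned by functions with at most $M=\#P_0+K(\ell+1)$ jumps. By a \emph{cut} we mean a set whose indicator function lies in $\cA$ and has at most $M$ jumps.

\begin{theorem}\label{t:fibres}
Any two fibres of a piecewise linear expanding map are separated by a cut. All but countably many fibres have at most $M$ points.
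\end{theorem}

\begin{proof}
By Lemma~\ref{l:separate}, one of the spanning functions $F$ separates the two fibres, and then so does a set $\{F>s\}$. Suppose that uncountably many fibres have more than $M$ points. Then there are $M+1$ disjoint open intervals with rational endpoints and two fibres that meet all of them. A cut separating these fibres would jump in each of the intervals, which is impossible.
\end{proof}

\subsection{The weights}

The tree $\tau(y)$ does not record the weight $g(y)$. The next lemma controls this weight along the fibres.

\begin{lemma}\label{l:weights}
There is a finite set $P_1\supset P_0$ such that $g(y)=g(y')$ whenever $\tau(y)=\tau(y')$, $\tau(Ty)=\tau(Ty')$, and no point of $P_1$ lies between $y$ and $y'$.
\end{lemma}

\begin{proof}
If there are only finitely many fibres, then $g$ takes finitely many values. As it has bounded variation, it is a step function and we are done. So assume that there are infinitely many fibres, and put $H=\log h$.

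Split $\partial F=(\partial'F,\partial''F)$ after the $r$-th coordinate, and define
\[
\delta F=q(D)\partial''F-R(D)\partial'F .
\]
The coefficient of $t^n$ in $\delta F$ depends only on the jumps of $F$ at the $K(\ell+1)$ points $c^i_l$ with $n\le l\le n+\ell$. Since $\delta$ vanishes on $\cA$, it vanishes on $\cF$ by Lemma~\ref{l:separate}.

We first show that $\delta H$ is a polynomial. Choose a finite family of more than $pK(\ell+1)$ disjoint non-empty sets $U$ with $1_U\in\cA$. By (r2) there is a set $J$ of $p$ consecutive integers such that $\sum_{j\in J}\cL^j1_U>0$ for every $U$ in the family. By (\ref{q:g}),
\[
\Phi_U:=-\frac{\sum_{j\in J}\cL^j(1_U\log g_j)}{\sum_{j\in J}\cL^j1_U}
=H-\frac{\sum_{j\in J}\cL^j(1_UH)}{\sum_{j\in J}\cL^j1_U}+G_U ,
\]
where $G_U$ is a step function with jumps in $P$. The first expression is constant on fibres and the second lies in $\cJ$, so $\Phi_U\in\cF$. For large $l$, the functions $\Phi_U$ and $H$ have the same jump at $c_l^i$, unless $c^i_{l-j}$ lies inside an interval of $U$ for some $j\in J$. Each point $c^i_l$ rules out at most $p$ of the sets $U$. So for every large $n$ there is a $U$ such that $\delta H$ and $\delta\Phi_U=0$ have the same coefficient of $t^n$.

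As $q(D)$ is bijective on polynomials, there is a step function $\zeta$ with jumps in $P$ and $\delta(H-\zeta)=0$. The equation $\cP h=h$ shows that the coefficients of $\partial(H-\zeta)$ are $O(\theta^n)$. On the Banach space of such series $D$ has norm $\theta<1$, so $q(D)$ is invertible there. Hence $\partial(H-\zeta)=(q(D)u,R(D)u)$ for a series $u$ in this space. Truncating $u$ shows that $\partial(H-\zeta)$ is an $\ell^1$-limit of elements of $\cC$.

Let $x<x'$ lie in one fibre, with no point of $P_0$ between them. For $F\in\cJ$, the difference $F(x')-F(x)$ is a fixed signed sum of coefficients of $\partial F$. This sum vanishes on $\cC$, and therefore also for $F=H-\zeta$. So $h(x)=h(x')$ if, in addition, $\zeta$ has no jump between $x$ and $x'$. By (\ref{q:g}) we can let $P_1$ consist of $P_0$, the jumps of $\zeta$, and the preimages of all these points.
\end{proof}

\section{The classification}\label{s:class}

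We construct the normal form first when the fibres are finite, and then when $\nu$ is purely atomic. Call $T$ \emph{linearisable} if a $C^1$ diffeomorphism of $[0,1]$ conjugates it to a piecewise linear map.

\subsection{Finite fibres}

\begin{lemma}\label{l:nonlinear}
If $T$ is not linearisable, then $g$ agrees on a set of positive measure with a $C^1$ diffeomorphism between open intervals.
\end{lemma}

\begin{proof}
The function $g$ has bounded variation. By (r5) it is enough to show that $g'\neq0$ on a set of positive measure. Suppose that $g'=0$ almost everywhere. The function $(\log h)'$ is integrable, so there is a $C^1$ diffeomorphism $f$ of $[0,1]$ such that $\log f'$ is absolutely continuous with derivative $(\log h)'$. The function
\[
\log|(fTf^{-1})'|\circ f=\log|T'|+\log f'\circ T-\log f'
\]
is absolutely continuous on each branch, with derivative $-(\log g)'=0$. Hence $fTf^{-1}$ is piecewise linear.
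\end{proof}

\begin{lemma}\label{l:finite}
Suppose that $\tau$ is finite-to-one on a set of positive measure. Then $T$ has a normal form with $k=1$, and almost every $\mu_z$ is uniform on $m$ points.
\end{lemma}

\begin{proof}
The function $\chi(y)=\mu_{\tau(y)}\{y\}$ is positive on a set of positive measure. Given $\tau(Ty)$, the variables $\tau(y)$ and $Ty$ are independent. Disintegrating $\mu_{\tau(y)}$ first over $\tau(Ty)$ and then over $Ty$ therefore gives
\[
\chi(y)=\chi_1(y)\,\chi(Ty)\,\chi_2(y).
\]
Here $\chi_1(y)$ is the conditional probability of the value $\tau(Ty)$ given $\tau(y)$, and $\chi_2(y)$ is that of $y$ given $Ty$ and $\tau(y)$. Thus $\chi\le\chi\circ T$. By invariance and ergodicity, $\chi$ is a positive constant, necessarily of the form $1/m$, and $\chi_1=\chi_2=1$.

So $\tau(y)$ determines $\tau(Ty)$, and different preimages of a point have different trees. It follows that $k=1$ and that $\tau$ determines $\gamma$. The independence above now says that $T$ carries $\mu_{\tau(y)}$ to $\mu_{\tau(Ty)}$, so it is a bijection between their $m$ atoms. Numbering the atoms from left to right defines $i$ and $\alpha$.
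\end{proof}

\subsection{Countably many trees}\label{ss:atomic}

Let $T$ be piecewise linear, with $\nu$ purely atomic. The children of an atom are again atoms. Form a graph on the atoms, with one edge $e:z\to z'$ for each child of the root of $z$. Here $z'$ is the tree of that child, and we write $w_e$ for its weight. Edges with the same endpoints and the same weight are \emph{parallel}, and we number each class of parallel edges. Let $\PP_z$ be the Markov measure on the infinite paths $\omega=\omega_1\omega_2\cdots$ that start at $z$.

A \emph{colouring} is a family of measurable maps $\psi_e:X_z\to X_{z'}$, one for each edge $e:z\to z'$, such that $g\circ\psi_e=w_e$ and the points $\psi_ex$ list the preimages of $x$. For a finite path $u$ from $z$, let $\psi_u$ be the composition of the maps along $u$ and $w_u$ the product of the weights. Then $\mu(\psi_uA)=w_u\mu(A)$ for $A\subset X_z$.

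Almost every $x$ equals $\psi_u(T^nx)$ for a unique path $u$ of length $n$. These paths form a left-infinite path $\pi(x)$, the \emph{history} of $x$, whose law is the stationary Markov measure. The history consists of $\gamma(x)$ and the numbers $j_n(x)$ of its edges within their parallel classes. Given $\gamma$, these numbers are independent and uniform. The conditional measures $\mu_\pi$ of $\mu$ given the history satisfy $\mu_{\pi e}=(\psi_e)_*\mu_\pi$.

For $x\in X_z$ and a path $\omega$ from $z$, put $x_n=\psi_{\omega_1\cdots\omega_n}x$. If $x$ has law $\mu$ and $\omega$ has law $\PP_{\tau(x)}$, then these backward orbits form the natural extension of $T$, which is ergodic. Call $x,y\in X_z$ \emph{$\omega$-asymptotic} if $|x_n-y_n|\to0$ exponentially fast. Let $\wt(x,\omega)$ be the $\mu_z$-measure of the class of $x$. The classes of positive measure are the \emph{blocks} of $\omega$. The colouring is \emph{regular} if $\wt>0$ with positive probability. Since $\psi_{\omega_1}$ maps the class of $x$ into that of $x_1$, ergodicity then gives $\wt>0$ almost surely.

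\begin{lemma}\label{l:regular}
There is a regular colouring.
\end{lemma}

\begin{proof}
Assign preimages to parallel edges from left to right. For each $z$, choose at most $d^2$ cuts that separate the distinct trees of the children of $z$. Let $\Sigma_z$ consist of the points $T(s\pm)$, where $s$ is in $P_1$ or is a jump of one of these cuts. Then $\#\Sigma_z\le N$ with $N$ independent of $z$. Let $I$ be an open interval that misses $\Sigma_z$, and let $f$ be an inverse branch of $T$ on $I$. Then $\tau\circ f$ is constant on $I\cap X_z$, and so is $g\circ f$, by Lemma~\ref{l:weights}. So each $\psi_e$ agrees on $I\cap X_z$ with a single inverse branch.

Fix $z$ and an open interval $I$ with $\mu_z(I)>0$. Pull $I$ back along $\omega$ by these branches. We say that it \emph{breaks} at the first time $n\ge0$ at which the pullback meets $\Sigma_{z'}$, where $z'$ is the current vertex. If it never breaks, then $I\cap X_z$ lies in a block.

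Suppose that $I$ breaks at the point $s\in\Sigma_{z'}$, after the path $u$ of length $n$. Then $T^ns\in I$. The triple $(z',s,n)$ determines the branch of $T^{-n}$, and hence $u$. By (\ref{q:g}), $w_u$ is comparable to $|(T^n)'s|^{-1}$. Moreover $w_u\nu(z)=\mu(\psi_uX_z)\le\nu(z')$. So the probability of a break is at most $C\kappa(I)$, where
\[
\kappa=\sum_{z'}\ \sum_{s\in\Sigma_{z'}}\ \sum_n|(T^n)'s|^{-1}\,\delta_{T^ns},
\]
and the inner sum is over those $n$ for which $s$ is interior to a branch of $T^n$ and $|(T^n)'s|^{-1}\le C\nu(z')/\nu(z)$. By expansion, the mass of the inner sum is at most a constant times that of its first term. Hence $\kappa$ has total mass at most $CN/\nu(z)$. It does not depend on $I$. Take a point in the support of $\mu_z$ that is not an atom of $\kappa$, and let $I$ be a small neighbourhood of it. Then $C\kappa(I)<1$.
\end{proof}

\begin{lemma}\label{l:degree}
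For every regular colouring there is an integer $m$, its degree, with the following property. For almost every history $\pi$ and almost every path $\omega$ from its endpoint $z$, there are exactly $m$ blocks, each of $\mu_z$-measure $1/m$, and $\mu_\pi$ is uniform on $m$ points, one in each block.
\end{lemma}

\begin{proof}
Given $\pi$, choose $x$ and $y$ independently according to $\mu_\pi$. The process $(x_n,y_n)$ is stationary. By recurrence, almost surely $x$ and $y$ are asymptotic only if they are equal. Since $\mu_\pi$ is carried by the countably many blocks, it is purely atomic, with at most one atom in each block. The mass $\mu_{\pi(x)}\{x\}$ is $T$-invariant, so it is a constant $1/m$.

Let $B$ be the block that contains $x$, and let $u$ consist of the last $n$ edges of $\pi(x)$. Given $\omega$ and $u$, the conditional probability of $B$ is the normalised measure of $\psi_u^{-1}B$, which is $\wt(T^nx,u\omega)$. By the martingale theorem this converges to $\mu_\pi(B)=1/m$. But its law does not depend on $n$. So $\wt=1/m$ almost surely. There are thus $m$ blocks, and each contains one of the $m$ atoms.
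\end{proof}

In particular, for almost every $\omega$ the blocks of $e\omega$ are the sets $\psi_e^{-1}B$, where $B$ is a block of $\omega$. From now on we fix a regular colouring of least degree $m$.

\begin{lemma}\label{l:parallel}
Let $e,e':z\to z'$ be parallel. For $\PP_{z'}$-almost every $\omega$ and every block $B$ of $\omega$, the sets $\psi_e^{-1}B$ and $\psi_{e'}^{-1}B$ agree up to a null set.
\end{lemma}

\begin{proof}
Suppose not. Then, for a set of paths $\omega$ of positive measure, the union of the two sets has $\mu_z$-measure greater than $1/m$ for some $B$. We construct a regular colouring of smaller degree.

Approximate $\psi_{e'}^{-1}B$ by a finite union $W$ of intervals with rational endpoints. Put $\tilde\psi=\psi_{e'}$ on $W$ and $\tilde\psi=\psi_e$ elsewhere. If the approximation is good, then $\mu_z(\tilde\psi^{-1}B)>1/m$. By the Borel--Cantelli lemma, almost every backward orbit $(y_l)$ is at distance at least $l^{-2}$ from the boundary of $W$ for large $l$. So the sequences $1_W(y_l)$ of any two points of $B$ eventually agree. There are only countably many sets $W$. We can therefore fix $W$, numbers $L$ and $\varepsilon>0$, a set $Q$ of paths with $\PP_{z'}(Q)>0$, and sets $A_\omega\subset X_z$ that depend measurably on $\omega\in Q$, such that:
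\begin{itemize}
\item $\mu_z(A_\omega)>1/m+\varepsilon$;
\item the points $y\in\tilde\psi A_\omega$ lie in one block of $\omega$ and have the same sequence $(1_W(y_l))_{l\ge L}$.
\end{itemize}

Let $n\ge L$. Call $(x,\omega)$ \emph{bad} if the word formed by the last $n$ edges of $\pi(x)$ occurs in $\pi(x)e\omega$ or in $\pi(x)e'\omega$ at a second position, at distance at most $2n$. For a given displacement, such a repetition determines the later $n$ edges from those that precede them. By (\ref{q:g}), the bad pairs have $(\mu_z\times\PP_{z'})$-measure at most $Cn\theta^n$. Choose $n$ so that this is less than $\varepsilon\PP_{z'}(Q)$. Averaging over the last $n$ edges of $\pi(x)$, we find a path $v:z''\to z$ of length $n$ such that
\[
A'_\omega=\{y\in X_{z''}\ :\ \psi_vy\in A_\omega\text{ and }(\psi_vy,\omega)\text{ is not bad}\}
\]
has $\mu_{z''}$-measure greater than $1/m$, for a set of $\omega\in Q$ of positive measure.

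Define a new colouring by exchanging $\psi_e$ and $\psi_{e'}$ on $W\cap\psi_vX_{z''}$. For $y\in A'_\omega$, consider the backward orbit that, in the old colouring, follows $v$, then $\tilde\psi$, and then $\omega$. We read off its new colours. An exchange can take place only directly after an occurrence of $v$ in the old history. So the first $n$ colours still form $v$, and the next one is $e$. Every later occurrence of $v$ lies inside $\omega$ and ends after position $L$. Whether it leads to an exchange therefore does not depend on $y$.

Thus all these orbits follow the same path in the new colouring, and they approach each other exponentially fast. As $y$ and $\omega$ vary, they form a set of positive measure in the natural extension, on which the new function $\wt$ exceeds $1/m$. The new colouring is regular, and by Lemma~\ref{l:degree} its degree is less than $m$.
\end{proof}

\begin{lemma}\label{l:atomic}
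A piecewise linear expanding map with purely atomic $\nu$ has a normal form.
\end{lemma}

\begin{proof}
For each $z$ choose a \emph{reference path} $\omega^z$ from $z$, such that Lemmas~\ref{l:degree} and~\ref{l:parallel} hold for all paths $u\omega^z$ with $u$ finite. Almost every path will do. Let $B_1^z,\dots,B_m^z$ be its blocks, and put $i(x)=a$ on $B^z_a$. By Lemma~\ref{l:degree}, the pair $(\pi(x),i(x))$ determines $x$, and $i$ is uniform given $\pi$. Since $T$ maps the atoms of $\mu_{\pi e}$ bijectively to those of $\mu_\pi$, we have $i(Tx)=\alpha(\pi(x))i(x)$ for a permutation $\alpha(\pi(x))$.

It remains to show that $\alpha$ depends only on $\gamma$. Suppose that $\pi(x)$ ends in $ue$, where $u:z''\to z$ and $e:z\to z'$. The conditional probability that $i(x)=a$ and $i(Tx)=a'$ is then
\[
\mu_{z''}\big(\psi_{ue}^{-1}B_a^{z'}\cap\psi_u^{-1}B_{a'}^z\big).
\]
By Lemma~\ref{l:parallel}, this does not change when an edge of $ue$ is replaced by a parallel one. So it is a function of $\gamma$. As the length of $u$ grows, it converges to $1/m$ if $\alpha(\pi)a=a'$ and to $0$ otherwise.
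\end{proof}

\subsection{The complete invariant}

\begin{theorem}\label{t:class}
Every piecewise expanding map has a normal form. Two such maps $T$ and $S$, with normal forms $(\nu,m,\alpha)$ and $(\nu',m',\alpha')$, are isomorphic if and only if $\nu=\nu'$, $m=m'$, and there is a measurable map $b:\Gamma\to\Sym(m)$ with
\begin{equation}\label{q:cohom}
\alpha'(\gamma)=b(\sigma\gamma)\,\alpha(\gamma)\,b(\gamma)^{-1}\quad\text{almost everywhere}.
\end{equation}
\end{theorem}

\begin{proof}
If $T$ is not linearisable, then $g$ is injective on a set $E$ of positive measure, by Lemma~\ref{l:nonlinear}. Since $\tau(x)$ determines the weights of the preimages of $x$, every fibre meets $TE$ in at most $d$ points. So Lemma~\ref{l:finite} applies. Otherwise we may assume that $T$ is piecewise linear. If $\nu$ is not purely atomic, then Lemma~\ref{l:finite} applies by Theorem~\ref{t:fibres}. The remaining case is Lemma~\ref{l:atomic}.

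If the three conditions hold, then $(\gamma,i,j)\mapsto(\gamma,b(\gamma)i,j)$ is an isomorphism. Conversely, an isomorphism preserves $\gamma$, so $\nu=\nu'$. It gives almost every point $x$ two sets of coordinates, $(\gamma,i,j)$ and $(\gamma,i',j')$. For every $n$, the label $i'(x)$ is determined by $\gamma$ and $i'(T^nx)$, and $T^nx$ is determined by $\gamma,i,j_n,j_{n+1},\dots$. So, given $(\gamma,i)$, the label $i'$ is a tail function of the independent variables $j_n$. By Kolmogorov's zero-one law, $i'=b(\gamma)i$ for some map $b(\gamma)$. By symmetry $b(\gamma)$ is a bijection. Hence $m=m'$, and (\ref{q:cohom}) follows.
\end{proof}

In the atomic case, (\ref{q:cohom}) reduces to a finite problem.

\begin{prop}\label{p:finite}
Let $T$ and $S$ be isomorphic piecewise linear maps with purely atomic $\nu$. Construct their normal forms from the same reference paths. For almost every choice of these paths, (\ref{q:cohom}) has a solution for which $b(\gamma(x))$ depends only on $\tau(x)$.
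\end{prop}

The graph is connected, so such a solution is determined by its value at one vertex. This leaves at most $m!$ candidates.

\begin{proof}
Start with any reference paths, an isomorphism $\phi$, and the map $b$ that it induces. Choose $z$ according to $\nu$, then $x$ and $y$ independently according to $\mu_z$, and $\omega$ according to $\PP_z$. Let $y'$ be the atom of $\mu_{\pi(x)}$ in the block of $y$. The points $y_n$ and $y_n'$ both have law $\mu$, and their distance tends to $0$. By Lusin's theorem, $i(y_n)=i(y_n')$ with probability tending to $1$. Also $i(y_n')=i(x_n)$ exactly when $y'=x$. So the indicator of the event $i(x_n)=i(y_n)$ converges in probability to the indicator that $x$ and $y$ share a block. The same holds for $S$, with the points $\phi x$ and $\phi y$.

Since the cocycles depend only on $\gamma$, we have $i'((\phi x)_n)=b(\gamma(x_n))i(x_n)$, and likewise for $y$. The histories of $x_n$ and $y_n$ have their last $n$ edges in common, so $b(\gamma(x_n))=b(\gamma(y_n))$ with probability tending to $1$. It follows that, for almost every $\omega$, the map $\phi$ sends the blocks of $\omega$ for $T$ to the blocks of $\omega$ for $S$, up to null sets. With such reference paths, $i'\circ\phi$ is a fixed permutation of $i$ on each $X_z$.
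\end{proof}

\section{Rigid transformations}\label{s:rigid}

We call an isomorphism \emph{piecewise $C^2$} if $[0,1]$ splits into finitely many intervals, on each of which it agrees almost everywhere with a $C^2$ diffeomorphism. A little smoothness is enough to force this.

\begin{lemma}\label{l:blow}
Let $\phi$ be an isomorphism between piecewise expanding maps $T$ and $S$. Suppose that $\phi$ agrees on a set $E$ of positive measure with a $C^1$ diffeomorphism $f$ between open intervals. Then $\phi$ is piecewise $C^2$. If $T$ and $S$ are piecewise linear, then so is $\phi$.
\end{lemma}

\begin{proof}
Choose a compact set $E'\subset E$ of positive measure on which the Lebesgue density of $E$ converges uniformly to $1$. Take a typical backward orbit $(x_n)$ of $T$, and put $y_n=\phi x_n$. By the Borel--Cantelli lemma and expansion, the branches $\xi_n$ of $T^{-n}$ with $\xi_nx_0=x_n$ are all defined on one interval $I$ around $x_0$. The sums
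\[
(\log|\xi_n'|)'=-\sum_{j=1}^n\Big(\frac{T''}{T'}\circ\xi_j\Big)\,\xi_j'
\]
converge uniformly. So $(\xi_n-x_n)/\xi_n'(x_0)$ converges in $C^2$ to a diffeomorphism $\xi$. In the same way we obtain branches $\eta_n$ of $S^{-n}$ near $y_0$ and a limit $\eta$.

Since $\phi$ preserves $g_n$, the ratio $|\xi_n'(x_0)/\eta_n'(y_0)|$ stays between two positive constants, by (\ref{q:g}). Pass to a subsequence along which $x_n\in E'$ and $f'(x_n)\xi_n'(x_0)/\eta_n'(y_0)\to c\ne0$. Then $(f\xi_n-y_n)/\eta_n'(y_0)\to c\xi$ uniformly. After shrinking $I$, we get $S^nf\xi_n\to\eta^{-1}(c\xi)$ uniformly on $I$. On $\xi_n^{-1}E$ we have $\phi=S^nf\xi_n$ almost everywhere, and by bounded distortion the proportion of this set in $I$ tends to $1$. Hence $\phi=\eta^{-1}(c\xi)$ almost everywhere on $I$.

By (r2), finitely many images $T^jI$ cover $[0,1]$ up to a finite set. The relation $\phi T^j=S^j\phi$ then gives the result. For piecewise linear maps, $\xi$ and $\eta$ are affine.
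\end{proof}

We say that the critical orbits of a piecewise linear map are \emph{independent} if the sequence $(c_n^1,\dots,c_n^K)_{n\ge0}$ is dense in some non-empty open subset of $[0,1]^K$. This does not depend on the choice of the starting points.

\begin{theorem}\label{t:rigid}
Let $T$ and $S$ be piecewise expanding, and assume one of the following.
\begin{itemize}
\item[(1)] $T$ is not linearisable.
\item[(2)] $T$ is piecewise linear, has infinitely many fibres, and has independent critical orbits.
\end{itemize}
Then every isomorphism $\phi$ from $T$ to $S$ is piecewise $C^2$. In case (2) the normal form of $T$ has $m=1$, and $\phi$ is piecewise linear if $S$ is. In particular, two maps that satisfy (2) are isomorphic if and only if they have the same $\nu$, and they are then piecewise linearly conjugate.
\end{theorem}

\begin{proof}
(1) We have $g_T=g_S\circ\phi$. By Lemma~\ref{l:nonlinear} and (r5), there is a set $E$ of positive measure such that $g_T$ agrees on $E$ with a $C^1$ diffeomorphism $f_1$, and $g_S$ agrees on $\phi E$ with a $C^1$ function $f_2$. The law of $g_S$ on $\phi E$ is absolutely continuous, so $f_2'\neq0$ almost everywhere on $\phi E$, by Sard's theorem. Hence $\phi$ agrees on a set of positive measure with a local branch of $f_2^{-1}f_1$, and Lemma~\ref{l:blow} applies.

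(2) If $S$ is not linearisable, apply (1) to $\phi^{-1}$. Otherwise it is enough to verify the hypothesis of Lemma~\ref{l:blow} when $S$ is piecewise linear.

Call a set $A$ \emph{$N$-simple} if, up to null sets, it is a union of fibres and both $A$ and $\phi A$ are unions of at most $N$ intervals. Limits in measure of $N$-simple sets are $N$-simple. Boolean operations and images under $T$ turn $N$-simple sets into $N'$-simple sets, where $N'$ depends only on $N$ and the two maps.

Lemma~\ref{l:separate} and Proposition~\ref{p:rational} use ergodicity only to see that $h\in\cJ$. So they apply to the disjoint union of $T$ and $S$, and the functions in the resulting algebra $\cA$ take equal values at $x$ and $\phi x$. As $T$ has infinitely many fibres, one of the vectors $v_{\ell,i}$ in (\ref{q:span}) involves an orbit of $T$. Taking level sets of functions $F\in\cA$ with $\partial F=t^nv_{\ell,i}$, we obtain $N$-simple sets $A_n$, with $N$ independent of $n$. The boundary of $A_n$ consists of some points of $P_0$ and the points $c^i_{n+j}$ with $(i,j)$ in a non-empty set $\Pi_n$. Here $0\le j\le\ell$, and from now on $i$ runs over the orbits of $T$ only.

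A finite union of nowhere dense sets is nowhere dense. So we can restrict to a set of indices $n$ for which the points $(c_n^i)_i$ are dense in an open box $V=\prod V_i$, while $\Pi_n=\Pi$, the boundary points in $P_0$, and the value of $1_{A_n}$ near $0$ are all constant. Shrink $V$ around one of these points, so that the sets $T^jV_i$ with $j\le2\ell$ are disjoint intervals that miss $P_0$. Taking limits gives, for every $s\in V$, an $N$-simple set $A(s)$. Its boundary outside $P_0$ is $\{T^js_i:(i,j)\in\Pi\}$.

Fix an $i$ that occurs in $\Pi$, and let $j_0$ and $j_1$ be the least and the greatest $j$ with $(i,j)\in\Pi$. Let $s$ and $s'$ differ only in the $i$-th coordinate, and let $J$ be the interval between $s_i$ and $s_i'$. Then
\[
A(s)\,\triangle\,A(s')=\bigcup_{j:(i,j)\in\Pi}T^jJ .
\]
This set meets its own image under $T^{j_1-j_0}$ exactly in $T^{j_1}J$. So all subintervals of $I=T^{j_1}V_i$ are $N'$-simple, for a single $N'$.

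In particular $\mu_{\tau(x)}$ is a point mass for almost every $x\in I$, and $m=1$ by Lemma~\ref{l:finite}. (For this conclusion one can take $S=T$.) Next, consider the function that equals $\phi^{-1}$ on $\phi I$ and $0$ elsewhere. Its superlevel sets are unions of at most $N'$ intervals, so by the coarea formula it agrees almost everywhere with a function of bounded variation. By (r5), $\phi^{-1}$ agrees with a $C^1$ function on a set of positive measure. The derivative is non-zero almost everywhere on this set, by Sard's theorem. So Lemma~\ref{l:blow} applies. The last statement of the theorem follows from Theorem~\ref{t:class}.
\end{proof}

\begin{remark}
Consider a tent map with slope in $(\sqrt2,2)$ and turning point $c$, restricted to its core. For almost every slope the orbit of $c$ is dense (\cite{BM96}). Then $K=1$, and there are infinitely many fibres because $\cL^n1$ jumps at $T^{n+2}c$. So the only piecewise expanding maps isomorphic to such a tent map are its piecewise smooth conjugates.
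\end{remark}

\begin{remark}
By Theorem~\ref{t:class}, $T$ is a one-sided Bernoulli shift exactly when $\nu$ is a point mass and $m=1$. In general $\nu$ alone is not a complete invariant. If $k=1$, then an ergodic skew product over $T$ by a step function with values in $\Sym(n)$ is again a piecewise expanding map. It has the same $\nu$, but $m$ is replaced by $nm$.
\end{remark}

\begin{remark}
One case of Theorem~\ref{t:class} is not made more explicit by Proposition~\ref{p:finite} or Theorem~\ref{t:rigid}. These are the piecewise linear maps for which $\nu$ is not purely atomic and the critical orbits are not independent. For them $k=1$, so by ergodicity there are at most $m$ isomorphisms between two such maps. We do not know whether these isomorphisms must be continuous on a set of full measure.
\end{remark}

\begin{thebibliography}{AGW77}

\bibitem[AGW77]{AGW77} R.~L. Adler, L.~W. Goodwyn and B.~Weiss, Equivalence of topological Markov shifts, \emph{Israel J. Math.} 27 (1977).

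\bibitem[AMT97]{AMT97} J.~Ashley, B.~Marcus and S.~Tuncel, The classification of one-sided Markov chains, \emph{Ergodic Theory Dynam. Systems} 17 (1997).

\bibitem[Avr88]{Avr88} F.~Avram, On bilinear forms in Gaussian random variables and Toeplitz matrices, \emph{Probab. Theory Related Fields} 79 (1988).

\bibitem[BG97]{BG97} A.~Boyarsky and P.~G\'ora, \emph{Laws of Chaos}, Birkh\"auser, 1997.

\bibitem[BH09]{BH09} H.~Bruin and J.~Hawkins, Rigidity of smooth one-sided Bernoulli endomorphisms, \emph{New York J. Math.} 15 (2009).

\bibitem[BM96]{BM96} K.~Brucks and M.~Misiurewicz, The trajectory of the turning point is dense for almost all tent maps, \emph{Ergodic Theory Dynam. Systems} 16 (1996).

\bibitem[Can63]{Can63} D.~G. Cantor, Power series with integral coefficients, \emph{Bull. Amer. Math. Soc.} 69 (1963).

\bibitem[Cow00]{Cow00} R.~Cowen, On circle endomorphisms, \emph{Illinois J. Math.} 44 (2000).

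\bibitem[Fri90]{Fri90} J.~Friedman, On the road coloring problem, \emph{Proc. Amer. Math. Soc.} 110 (1990).

\bibitem[HK82]{HK82} F.~Hofbauer and G.~Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, \emph{Math. Z.} 180 (1982).

\bibitem[HR02]{HR02} C.~Hoffman and D.~Rudolph, Uniform endomorphisms which are isomorphic to a Bernoulli shift, \emph{Ann. of Math.} 156 (2002).

\bibitem[Kal14]{Kal14} C.~Kalle, Isomorphisms between positive and negative $\beta$-transformations, \emph{Ergodic Theory Dynam. Systems} 34 (2014), arXiv:1203.4695.

\bibitem[Par66]{Par66} W.~Parry, Symbolic dynamics and transformations of the unit interval, \emph{Trans. Amer. Math. Soc.} 122 (1966).

\bibitem[Par86]{Par86} S.~V. Parter, On the distribution of the singular values of Toeplitz matrices, \emph{Linear Algebra Appl.} 80 (1986).

\bibitem[PW72]{PW72} W.~Parry and P.~Walters, Endomorphisms of a Lebesgue space, \emph{Bull. Amer. Math. Soc.} 78 (1972).

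\bibitem[Rub04]{Rub04} B.-Z. Rubshtein, On a class of one-sided Markov shifts, arXiv:math/0406059.

\bibitem[RW01]{RW01} D.~Ruelle and A.~Wilkinson, Absolutely singular dynamical foliations, \emph{Comm. Math. Phys.} 219 (2001).

\bibitem[SS85]{SS85} M.~Shub and D.~Sullivan, Expanding endomorphisms of the circle revisited, \emph{Ergodic Theory Dynam. Systems} 5 (1985).

\bibitem[Tut56]{Tut56} W.~T. Tutte, A class of Abelian groups, \emph{Canad. J. Math.} 8 (1956).

\bibitem[Whi51]{Whi51} H.~Whitney, On totally differentiable and smooth functions, \emph{Pacific J. Math.} 1 (1951).

\end{thebibliography}
\end{document}
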